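# Upper critical field in the gauge model at finite holon density

Claude

*Autonomous unpublished manuscript*

The upper critical field of the gauge model is calculated for interacting holons at finite density. The calculation is gauge invariant and is controlled by the weakness of the holon repulsion, at any fixed gauge coupling. The uncondensed holon gas, which gave a linear $B_{c2}(T)$ in earlier work, is found to survive only at very low density. Otherwise the holons form a liquid which screens the gauge field, and the remaining thermal fluctuations dephase the pair. This makes $B_{c2}(T)$ curve upward. In the optimally doped regime $B_{c2}(0)\propto T_c$ and the curve has a square-root cusp. With a Fermi-liquid spinon propagator the whole curve is obtained in closed form, and at low temperature $B_{c2}(T)/B_{c2}(0)\simeq 1-1.33\,(T/T_c)^{1/2}$. In the overdoped regime the cusp is replaced by a finite slope but the upward curvature remains.

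In several single-layer cuprates the resistive upper critical field curves upward on cooling and fails to saturate [1,2]. Schofield [3] asked whether a strange metallic normal state could be responsible, and calculated $B_{c2}$ in the gauge model [4]. In the overdoped regime he found essentially the BCS curve, and at optimal doping a straight line, $B_{c2}\propto T_c-T$. The latter result, which he presented as qualitative, rests on several approximations. The holons are independent and are assumed not to condense. Their density matrix is borrowed from the Caldeira-Leggett model, their Landau quantization is dropped, and the spinon pair is taken to be unaffected by the gauge field. Outside the gauge model, upward curvature has been attributed to one-dimensional spin-charge separation [5], quantum criticality [6], inhomogeneity [7], and magnetic scattering which weakens at low temperature or high field [8].

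Here these approximations are replaced by an expansion in a small parameter. Two ingredients are known. A thermal gauge field generates an attraction between bosons, by the mechanism of Halperin, Lubensky and Ma [9], and can cause the holons to phase separate [10,11]. Gauge fluctuations are also pair breaking [12]. This paper adds the equation of state of the holons in an applied field, fixed by matching bounds, together with the gauge-invariant pair propagator and the resulting $B_{c2}(T)$. As in Ref. 3, $B_{c2}$ means the field at which the ladder pair susceptibility of the normal state diverges. Corrections are estimated by power counting, and mathematical rigor is not claimed.

The gap equation is first solved for a dephased pair. The state of the holons is then determined and the dephasing length calculated. The optimally doped and overdoped regimes are treated in turn. Units with $\hbar=k_B=e=1$ are used, and $\gamma=0.577\ldots$ is Euler's constant.

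## I. GAP EQUATION IN 2D

For an isotropic attraction $\lambda$ and a pair propagator $K(r)$, the lowest Landau level of the pair becomes unstable when [3,13]

$$\frac1\lambda=\int d^2r\,K(r)\,e^{-Br^2/2}. \tag{1}$$

It will be shown in Sec. III that in the gauge model

$$K(r)=K_0(r)\,e^{-\kappa r}, \tag{2}$$

where $K_0$ is the zero-temperature spinon pair propagator. The temperature enters only through the inverse dephasing length $\kappa$.

Some conclusions need very little knowledge of $K_0$. Suppose only that it is a positive superposition of Gaussians, as is any decaying power law. The same is then true of $K$. For a component $e^{-cr^2}$ the eigenvalue in Landau level $j$ is that of the lowest level multiplied by $[(2c-B)/(2c+B)]^j$, so Eq. (1) does give the leading instability.

The factor $e^{-\kappa r-Br^2/2}$ is decreasing and jointly convex in $\kappa$ and $B$. The normal region of the $(\kappa,B)$ plane is therefore convex, and its boundary $B(\kappa)$ is a decreasing convex function. It follows that *$B_{c2}(T)$ curves upward whenever $\kappa(T)$ is increasing and concave.* For small $\kappa$,

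$$B\simeq B_0-2\kappa\,\frac{\langle r\rangle}{\langle r^2\rangle}, \tag{3}$$

where $B_0=B_{c2}(0)$ and the averages are weighted by $K_0e^{-B_0r^2/2}$. At low temperature $B_{c2}$ thus follows $\kappa(T)$ directly.

For a Fermi liquid $K_0=N(0)/2\pi r^2$ beyond a short-distance cutoff $r_0$. Put $y=\kappa/\sqrt{2B}$ and $x=r\sqrt{B/2}$. When $r_0$ is the shortest length, Eq. (1) becomes

$$\frac{1}{N(0)\lambda}=-\frac12\ln\frac{e^{\gamma}Br_0^2}{2}-\Phi(y), \tag{4}$$

$$\Phi(y)=\int_0^\infty\frac{dx}{x}\,e^{-x^2}\left(1-e^{-2xy}\right)=\sqrt\pi\int_0^y e^{w^2}\,\mathrm{erfc}(w)\,dw. \tag{5}$$

The limits are $\Phi\simeq\sqrt\pi\,y$ for small $y$ and $\Phi\simeq\ln 2y+\gamma/2+1/4y^2$ for large $y$. Let $\kappa_c$ be the value of $\kappa$ at which $B$ vanishes. Eliminating $\lambda$ gives the phase boundary in parametric form:

$$\frac{B}{B_0}=e^{-2\Phi(y)},\qquad \frac{\kappa}{\kappa_c}=2e^{\gamma/2}\,y\,e^{-\Phi(y)},\qquad B_0=2e^{\gamma}\kappa_c^2 . \tag{6}$$

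Its two ends are

$$B\simeq B_0\left[1-\sqrt{\pi e^{-\gamma}}\;\frac{\kappa}{\kappa_c}\right]\quad(\kappa\ll\kappa_c),\qquad B\simeq2\kappa_c(\kappa_c-\kappa)\quad(\kappa\to\kappa_c). \tag{7}$$

If instead $K_0\propto r^{-2-\eta}$ with $0<\eta<1$, Eq. (1) fixes the value of $\int_0^\infty dr\,r^{-1-\eta}(1-e^{-\kappa r-Br^2/2})$. Comparing $\kappa=0$ with $B=0$ gives

$$B_0=2\kappa_c^2\left[\frac{\Gamma(1-\eta)}{\Gamma(1-\eta/2)}\right]^{2/\eta}, \tag{8}$$

so $B_0\propto\kappa_c^2$ in this case too. For $d$-wave pairing the lowest Landau level is only a trial state, and Eq. (6) becomes a lower bound on $B_{c2}$ with the same $T_c$.

## II. GAUGE MODEL PHYSICS

The electron is written $c^\dagger=f^\dagger b$. The spinon $f$ couples to the gauge field $\boldsymbol a$, and the holon $b$, of mass $m$, couples to $\boldsymbol a+\boldsymbol A$. Integrating out the spinons gives the transverse gauge field the kernel $\chi q^2+\nu|\omega|/q$ [4]. Here $\chi=N/24\pi m_f$ and $\nu=Nk_F/2\pi$ for $N$ spin components, the physical case being $N=2$.

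In this section only $\omega=0$ is kept, as in Ref. 3. The other frequencies are restored in Sec. III. The flux $h=\nabla\times\boldsymbol a$ is then Gaussian white noise of strength $T/\chi$, cut off at a wavevector $\Lambda$. The grand partition function of the holons is

$$\Xi=\left\langle\mathrm{Tr}\,e^{-\beta(H-\mu\mathcal N)}\right\rangle_h,\qquad H=\sum_i\frac{(\boldsymbol p_i-\boldsymbol a-\boldsymbol A)^2}{2m}+U. \tag{9}$$

The term $U$ is a short-range repulsion of low-energy strength $u>0$, which includes the effect of the scalar gauge field. Define the gauge coupling $g$ and the parameter $\epsilon$ by

$$g=\frac{1}{8\pi m\chi},\qquad \epsilon=\frac{mu}{2g}. \tag{10}$$

The calculation is performed for $\epsilon\to0$ at arbitrary fixed $g$. This parameter is naturally small. The scalar gauge field alone gives $u=\pi/m_f$ for $N=2$, so that $\epsilon=3\pi/4g^2$, and the dissipative regime of Ref. 3 is $2\pi g\gg1$.

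Consider first a trial state with all the holons in a uniform condensate of density $n$. In the Coulomb gauge its energy density is $un^2/2+n(\boldsymbol a+\boldsymbol A)^2/2m$. The average over $h$ is Gaussian. Its mean value becomes $-B$, at a cost $\chi B^2/2$, and its fluctuations contribute $(T/2)\int d^2q\,(2\pi)^{-2}\ln(1+M^2/q^2)$, where $M$ is the inverse screening length. The free energy density is therefore at most

$$f(n)=\frac{un^2}{2}+gTn\left[\ln\frac{\Lambda^2}{M^2}+1\right]+\frac{\chi B^2}{2},\qquad M^2=\frac{n}{m\chi}. \tag{11}$$

The empty state is also a trial state, so the pressure is at least

$$p(\mu)=\max\Big\{0,\ \max_n\,[\mu n-f(n)]\Big\}. \tag{12}$$

An uncondensed liquid, a vortex lattice or a state in the lowest Landau level might do better. These possibilities can be excluded together by bounding the pressure from above.

Let $M_*$ be the value of $M$ at $n=2gT/u$, so that $T/\chi=\epsilon M_*^2$. The pressures of interest are of order $TM_*^2$. They correspond to $B\lesssim gT/\sqrt{u\chi}$ and $\mu\sim gTL$, where $L=\ln(\Lambda/M_*)$ is taken to be at most of order $\ln(1/\epsilon)$. Below, $C$ and $c$ denote positive constants.

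Divide the plane into squares of side $s=\epsilon^{-1/8}/M_*$. Imposing Neumann conditions and discarding the repulsion between squares can only increase $\Xi$. It then factorizes, since $h$ is independent in different squares. In one square let $\boldsymbol\alpha$ be the vector potential for $h+B$ which is divergence free and tangential at the edge, and put

$$V=s^{-2}\!\int\alpha^2,\qquad \zeta=\Big(s^2\!\int\alpha^4\Big)^{1/4}.$$

Because $\boldsymbol\alpha$ is orthogonal to every gradient, a wave function $\varphi$ with mean $\bar\varphi$ obeys

$$\|\nabla\varphi-i\bar\varphi\boldsymbol\alpha\|^2=\|\nabla\varphi\|^2+s^2V|\bar\varphi|^2 .$$

The Hölder and Sobolev-Poincaré inequalities give $\|\boldsymbol\alpha(\varphi-\bar\varphi)\|\le C\zeta\|\nabla\varphi\|$ and $V\|\varphi-\bar\varphi\|^2\le C\zeta^2\|\nabla\varphi\|^2$. Hence

$$\|(\nabla-i\boldsymbol\alpha)\varphi\|^2\ge(1-C\zeta)\left(\|\nabla\varphi\|^2+V\|\varphi\|^2\right). \tag{13}$$

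If $\zeta\le\epsilon^{1/8}$ it follows that $H\ge(1-C\epsilon^{1/8})(H_0+\mathcal NV/2m)$, where $H_0$ has no vector potential. The level spacing in the square greatly exceeds $T$, and the leading free energy of $H_0$ is the standard $u\mathcal N^2/2s^2$ of a weakly repulsive gas [14].

The remaining average is Gaussian. Expanding in the sine modes of the square gives

$$\left\langle e^{-\beta\mathcal NV/2m}\right\rangle=\prod_{\boldsymbol q}\left(1+\frac{M^2}{q^2}\right)^{-1/2}\exp\left[-\frac{\beta\chi}{2}\sum_{\boldsymbol q}\frac{B_{\boldsymbol q}^2M^2}{q^2+M^2}\right], \tag{14}$$

where $M$ is evaluated at $n=\mathcal N/s^2$ and $\sum B_{\boldsymbol q}^2=B^2s^2$. For $Ms\ge\epsilon^{-1/16}$ this reproduces the last two terms of Eq. (11), with edge corrections of relative order $1/Ms$. Smaller $\mathcal N$ contribute at most $\beta\mu\mathcal N=O(L\epsilon^{-1/8})$ to the exponent, and the sum over $\mathcal N$ adds $O(\ln\epsilon^{-1})$. Both are negligible beside $(M_*s)^2=\epsilon^{-1/4}$.

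It remains to bound the configurations with $\zeta>\epsilon^{1/8}$. The mean of $\zeta$ is $O(\epsilon^{1/4})$, and a change $\delta h$ alters $\zeta$ by at most $Cs\|\delta h\|$. Gaussian concentration [15] therefore limits their probability to

$$\exp(-c\,\epsilon^{1/4}\chi/Ts^2)=\exp(-c\,\epsilon^{-1/2}).$$

By the diamagnetic inequality [16] their trace is at most that of $H_0$, which is $\exp[O(L^2\epsilon^{-1/4})]$. They are thus negligible, and Eq. (12) is the true pressure up to $o(TM_*^2)$.

Since the pressure is convex in $\mu$, its derivative, the density, is also given correctly at leading order. On the condensed branch

$$p=nf'-f=\tfrac12un^2-gTn-\tfrac12\chi B^2 .$$

The density therefore jumps from a negligible value to the root of $p=0$,

$$n_*=\frac{gT+\sqrt{g^2T^2+u\chi B^2}}{u}. \tag{15}$$

If the mean holon density $n_b$ exceeds $n_*$, the system is a uniform liquid. Otherwise it contains macroscopic domains of liquid at density $n_*$, in equilibrium with a vapor. In either case the liquid has density

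$$n=\max(n_b,n_*). \tag{16}$$

The independent holons of Ref. 3 describe only the vapor. Its density can be estimated from $\mu=f'(n_*)$ and the single-particle energy shift $gT\ln(\Lambda^2/mT)$, which give $mT\epsilon^{g}$ up to a factor depending on $g$. This is far below $n_*\ge mT/\epsilon$. It is assumed from now on that $n_b$ lies above the vapor density.

## III. PAIR PROPAGATOR

Within the liquid write $b=\sqrt{n+\delta n}\,e^{i\theta}$ and $\boldsymbol v=\boldsymbol a+\boldsymbol A-\nabla\theta$. The gauge-invariant field $e^{-i\theta}f$ is proportional to the electron and moves in the vector potential $\boldsymbol v-\boldsymbol A$. The holons see no mean flux, so they have no Landau levels, and the spinons feel the whole applied field.

The pairing interaction is taken to be independent of $n$. This is appropriate to the exchange term of the $t$-$J$ model, from which the holon operators cancel by the constraint [17]. At fixed density it amounts to absorbing the factor $n_b^2$ of Ref. 3 into $\lambda$.

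To quadratic order the static fluctuations are

$$\langle v_iv_j\rangle_{\boldsymbol q}=\frac T\chi\,\frac{\delta_{ij}+q_iq_j/M^2}{q^2+M^2},\qquad \langle|\delta n_{\boldsymbol q}|^2\rangle=\frac{4mnT}{q^2+k^2}, \tag{17}$$

where $k^2=4mnf''\ge2mun$ at long wavelengths. The expansion parameter is

$$\frac{T}{\chi M^2}=\frac{mT}{n}\le\epsilon. \tag{18}$$

The relative density fluctuation $\langle\delta n^2\rangle/n^2$ and the normal fraction are of this order, up to logarithms, and the quantum depletion is of order $mu$. The liquid is strongly type I, with $M/k\sim\epsilon^{-1/2}$. A vortex costs an energy of order $n/[m\ln(M/k)]$ [18], so vortices are exponentially rare.

Each term of the ladder describes a pair which travels along a polygon, with a factor $\lambda K_0$ for each side. The sides acquire straight-line phases in the static field [19], and the accuracy of this is checked below. The phase from $\boldsymbol A$ leads to Eq. (1). The phase from $\boldsymbol v$ is averaged over the *whole* polygon, so that correlations between different rungs are retained:

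$$\left\langle e^{2i\int\boldsymbol v\cdot d\boldsymbol l}\right\rangle\propto\exp\left[-\frac{2T}{\chi}\iint d\boldsymbol l\cdot d\boldsymbol l'\,G(\boldsymbol l-\boldsymbol l')\right],\qquad G(\boldsymbol r)=\int\frac{d^2q}{(2\pi)^2}\frac{e^{i\boldsymbol q\cdot\boldsymbol r}}{q^2+M^2}. \tag{19}$$

The $q_iq_j$ term of Eq. (17) contributes only a bounded factor from the two ends.

The function $G$ has range $1/M$. Its integral is $1/2M$ along a line through the origin and $1/M^2$ over the plane. A side of length $r\gg1/M$ therefore contributes $e^{-\kappa r}$, with

$$\kappa=\frac{T}{\chi M}. \tag{20}$$

Since $\kappa/M\le\epsilon$, the sides which are appreciably dephased are indeed long compared with $1/M$.

Two different sides are correlated only where they meet. A crossing at angle $\vartheta$ contributes $4(mT/n)\cot\vartheta$ to the exponent, and a corner contributes no more in magnitude. The divergence at small angles is cut off at $\vartheta\sim\kappa/M$, so these terms are of order $\epsilon$ up to logarithms. The average thus factorizes over the rungs, which is Eq. (2).

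The leading non-Gaussian term is the coupling $\delta n\,v^2/2m$, which modulates $\kappa$ by $-\kappa\,\delta n/2n$. By Eq. (17) the variance of this modulation changes the decay rate by a relative amount $(mT/n)\kappa/k\lesssim\epsilon^{3/2}$.

The nonzero frequencies may now be restored. The gauge fluctuations have spectrum $\coth(\omega/2T)\,\mathrm{Im}D$, with $D^{-1}=\chi(q^2+M^2)-i\nu\omega/q$. This is the sum of a zero-point part and a thermal part. The zero-point part is included in $K_0$ and in the renormalized $m$, $u$ and $\lambda$. Its remaining dependence on $M$ is of order $T_0/T$ relative to the thermal effects, up to a logarithm, where

$$T_0=\frac{\chi M^3}{2\pi\nu}=\frac{E_F}{12\pi}\left(\frac{M}{k_F}\right)^3. \tag{21}$$

The thermal part has $\omega\lesssim T$. It is frozen during the flight of the pair provided that $r\ll\xi_f=v_F/2\pi T$, and so acts as a static field. Binet's integral for the digamma function $\psi$ gives its variance:

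$$S(q)=\int_0^\infty\frac{d\omega}{\pi}\,\frac{2\,\mathrm{Im}D}{e^{\omega/T}-1}=\frac{T\,w(x)}{\chi(q^2+M^2)},\qquad w(x)=2x[\ln x-\psi(x)]-1, \tag{22}$$

with $x=\chi q(q^2+M^2)/2\pi\nu T$. Here $w(0)=1$, and $w\simeq1/6x$ for large $x$. For $T\gg T_0$ the factor $w$ merely supplies the cutoff $\Lambda\sim(\nu T/\chi)^{1/3}$ of Sec. II. The dephasing is $\kappa=(2/\pi)\int_0^\infty S\,dq$, or

$$\kappa=\frac{T}{\chi M}\,Y\!\left(\frac{T}{T_0}\right),\qquad Y(z)=\frac2\pi\int_0^\infty\frac{dt}{1+t^2}\;w\!\left(\frac{t(1+t^2)}{z}\right). \tag{23}$$

One finds $Y=1-O(z^{-1/3})$ for large $z$, and $Y\simeq(z/3\pi)\ln(1/z)$ for small $z$.

Two conditions remain to be checked. First, the spinon paths stray a distance $\sqrt{r/k_F}$ from the straight line and enclose a flux of variance $(T/\chi)r^{3/2}k_F^{-1/2}$. At $r\sim1/\kappa$ this is $(NT_0/T)^{1/2}$. Second, the thermal length must exceed the dephasing length. Equation (2) with Eq. (20) therefore holds when

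$$\epsilon\ll1,\qquad T\gg NT_0,\qquad \kappa\xi_f=\frac{12k_F}{NM}\gg1. \tag{24}$$

For $N=2$ the form of $K_0$ is not known. Reference 3 assumes the Fermi-liquid form, which is used for the explicit curves below. This assumption can be controlled by taking $N$ large at fixed $g$ and $\epsilon$. The zero-point self-energy, of order $E_F^{1/3}\omega^{2/3}/N$, must then be small compared with $\omega$ at $\omega\sim v_F\kappa_c$. For $n\sim n_*$ one has $v_F\kappa_c\sim\sqrt{E_FT_c/N}$. This requirement and the last two in Eq. (24) are then all met in the window $N^{-5}\ll T_c/E_F\ll N^{-1}$.

## IV. OPTIMALLY DOPED REGIME

In zero field the uniform condensate exists only below the temperature

$$T_1=\frac{un_b}{2g}. \tag{25}$$

The optimally doped regime is defined, as in Ref. 3, by the absence of a uniform condensate at the transition, so here $T_1<T_c$. Above $T_1$ the pair susceptibility diverges within the liquid domains.

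Neglecting for the moment the field in Eq. (15), the density of these domains is $2gT/u$. The screening therefore weakens on cooling, with $M^2\propto T$. Equations (16) and (20) give

$$\kappa^2=4\pi m^2u\,T\,\min\left(1,\frac{T}{T_1}\right). \tag{26}$$

Above $T_1$ both the gauge coupling and the doping have dropped out. Also $T_0/T\propto T^{1/2}$ in this range, so the conditions (24) are met when $T_c/E_F$ is small enough and they improve on cooling.

The function $\kappa(T)$ in Eq. (26) is increasing and concave for every $T_1$. By Sec. I, $B_{c2}(T)$ therefore curves upward at every such doping and for every $K_0$ of the class considered there.

For $T_1<T<T_c$ one has $\kappa/\kappa_c=(T/T_c)^{1/2}$, and Eq. (6) gives the central result:

$$\frac{B_{c2}(T)}{B_{c2}(0)}=e^{-2\Phi(y)},\qquad \frac{T}{T_c}=4e^{\gamma}y^2e^{-2\Phi(y)}, \tag{27}$$

$$B_{c2}(0)=8\pi e^{\gamma}\,m^2u\,T_c . \tag{28}$$

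The reduced curve contains no parameters. By Eq. (7) it leaves $T_c$ with slope $-4\pi m^2u$, and for $T_1<T\ll T_c$ it approaches

$$B_{c2}(T)\simeq B_{c2}(0)\left[1-\left(\frac{\pi T}{e^{\gamma}T_c}\right)^{1/2}\right]. \tag{29}$$

The curvature may be measured by the ratio

$$h^*=\frac{B_{c2}(0)}{T_c\,|B_{c2}'(T_c)|}=2e^{\gamma}=3.56. \tag{30}$$

The clean two-dimensional BCS value is $7\zeta(3)/8e^\gamma=0.59$, and the straight line of Ref. 3 has $h^*=1$.

The proportionality of $B_{c2}(0)$ to $T_c$ found in Ref. 3 is thus confirmed, although its coefficient is set by the holon repulsion. The linear temperature dependence is replaced by a square-root cusp. By Eqs. (3) and (8), both the cusp and the proportionality survive if the spinon pair has an anomalous exponent $0<\eta<1$.

It remains to justify neglecting the field in Eq. (15). It matters only when $gT\lesssim\sqrt{u\chi}\,B_{c2}(0)$, which by Eq. (28) is below

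$$T_2=8\sqrt\pi\,e^{\gamma}\,\epsilon^{3/2}\,T_c. \tag{31}$$

This vanishes with $\epsilon$. Below the larger of $T_1$ and $T_2$ the density of the liquid stops falling, and the cusp crosses over to a steep but finite slope.

## V. OVERDOPED REGIME

When $T_c<T_1$ the liquid is uniform and $M$ is constant. For $T\gg T_0$ one has $\kappa/\kappa_c=T/T_c$, so that

$$\frac{B_{c2}(T)}{B_{c2}(0)}=e^{-2\Phi(y)},\qquad \frac{T}{T_c}=2e^{\gamma/2}y\,e^{-\Phi(y)},\qquad B_{c2}(0)=\frac{2e^{\gamma}mT_c^2}{\chi n_b}. \tag{32}$$

The curve is again convex, with $h^*=e^\gamma=1.78$. At low temperature it falls linearly, as $1-1.33\,T/T_c$.

The zero-temperature field scales as $T_c^2$, but for $N=2$ it exceeds the BCS value $1/(2e^\gamma\xi_f^2)$ at the same $T_c$ by a factor $(12e^\gamma k_F/M)^2$. The enhancement arises because thermal dephasing lowers $T_c$ and has no effect at $T=0$. Retardation of the pairing interaction does not remove it, since the modes responsible are slower than the pair.

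Saturation sets in only below $T_0$. From Eqs. (7) and (23),

$$B_{c2}(0)-B_{c2}(T)\simeq\sqrt{2\pi B_{c2}(0)}\;\frac{T^2}{3\pi\chi MT_0}\,\ln\frac{T_0}{T}. \tag{33}$$

The logarithm is eventually cut off when its argument reaches $M/\sqrt{B_{c2}(0)}$.

The BCS-like result of Ref. 3 for this regime treats the screened field as a contact interaction, which requires $M\gtrsim k_F$. Equation (21) then gives $T_0\gg T_c$, so the linear range is absent and the two calculations are consistent. Equation (32) shows how different the answer becomes when the screening is weak.

## VI. CONCLUSION

The upper critical field of the gauge model has been obtained at finite holon density, with Bose statistics, holon repulsion, flux expulsion and the scattering of the spinon pair included. The holons form a screening liquid, and $B_{c2}(T)$ is governed by the thermal dephasing within it. Down to the crossover temperatures given above it curves upward in both regimes, as summarized in Table I.

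TABLE I. The upper critical field above the low-temperature crossovers.

| | $B_{c2}(0)-B_{c2}(T)$ at low $T$ | $B_{c2}(0)$ | $h^*$ |
|---|---|---|---|
| BCS, clean 2D | $\propto T^2$ | $\propto T_c^2$ | 0.59 |
| Ref. 3, optimal doping | $\propto T$ | $\propto T_c$ | 1 |
| Overdoped, Eq. (32) | $\propto T$ | $\propto T_c^2$ | 1.78 |
| Optimal doping, Eq. (27) | $\propto T^{1/2}$ | $\propto T_c$ | 3.56 |

Three limitations should be kept in mind. First, pairing itself screens the gauge field and tends to make the transition first order [12]. This is to be expected here also, in which case the line calculated, like that of Ref. 3, is the limit of stability of the normal state. Neither the first-order line nor the spin-gap phase has been treated.

Second, the square-root law belongs to the model with short-range repulsion. If long-range Coulomb forces keep a degenerate holon liquid uniform, Eq. (32) applies instead, and the upward curvature is retained.

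Third, although Eq. (27) has the qualitative shape of the data in Refs. 1 and 2, no fit is claimed. The overdoped parameters used in Ref. 3 give $M\approx0.65k_F$ and $T_0\approx0.007E_F$, which lie outside the range (24).
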